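\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title[A short count of biquadratic fields]{A short count of biquadratic fields\\ with quaternionic and dihedral extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formulae of Gaudet and Wong for the number of biquadratic fields of discriminant at most $X$ that lie in a $Q_8$- or a $D_4$-extension of $\Q$. An inequality for three signs with product $1$ takes the place of the Siegel--Walfisz theorem, and the constants are found by hand. The error term improves from $O(\sqrt X(\log X)^{1/4})$ to an effective $O(\sqrt X(\log\log X)^4)$.
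\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of a theorem of Gaudet and Wong \cite{GW} on two extension problems for biquadratic fields. We recall the problems and state the theorem, then describe the proof and compare it with earlier work.

\subsection{From extension problems to Hilbert symbols}
Let $G$ be the quaternion group $Q_8$ or the dihedral group $D_4$ of order $8$. A biquadratic field $K$ \emph{admits a $G$-extension} if it lies in a Galois extension of $\Q$ with group $G$. By classical criteria, this is decided by Hilbert symbols. An odd prime can ramify in $K$ in three ways, and one expects the condition at a ramified prime to hold half of the time. The count should therefore resemble a sum of $(3/2)^{\omega(n)}$ over squarefree $n$, where $\omega(n)$ is the number of prime factors of $n$. The difficulty is that the condition at each prime involves the other ramified primes.

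\subsection{Main result}
Write $B^+(X;G)$ for the number of totally real biquadratic fields of discriminant at most $X$ that admit a $G$-extension, and $B^-(X;G)$ for the number of totally complex ones. Put
\[
P:=\prod_p\Bigl(1-\frac1p\Bigr)^{3/2}\Bigl(1+\frac3{2p}\Bigr).
\]

\begin{thm}\label{thm:main}
Let $G\in\{Q_8,D_4\}$ and $\sigma\in\{\pm\}$. As $X\to\infty$,
\[
B^\sigma(X;G)=\frac{c^\sigma(G)P}{\sqrt{2\pi}}\sqrt X(\log X)^{1/2}+O\bigl(\sqrt X(\log\log X)^4\bigr)
\]
with an effective implied constant, where
\[
c^+(Q_8)=\frac{25}{168},\qquad c^-(Q_8)=0,\qquad c^+(D_4)=\frac{33}{56},\qquad c^-(D_4)=\frac{33}{28}.
\]
\end{thm}

With the larger error term $O(\sqrt X(\log X)^{1/4})$, this is \cite[Theorem 1]{GW}.

\subsection{Outline of the paper}
Sections \ref{sec:param}--\ref{sec:char} reduce both problems to one sum of Jacobi symbols in two triples of variables, symmetric under exchange of the triples. We estimate this sum in Section \ref{sec:sum} and deduce Theorem \ref{thm:main} in Section \ref{sec:final}. Two elementary analytic lemmas are proved in Section \ref{sec:lemmas}.

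The simplification occurs where one triple is small. Instead of seeking cancellation in a single variable, we sum over the whole of the other triple. This gives a multiplicative function with
\[
f(p)=\tfrac12\bigl(\chi_1(p)+\chi_2(p)+\chi_3(p)\bigr),
\]
where the $\chi_i$ are real characters to a small modulus $q$ and their product is principal. If one of three signs with product $1$ is negative, then the other two cancel. Hence
\begin{equation}\label{key}
|f(p)|\le 1+\tfrac12\chi_i(p)\qquad(i=1,2,3).
\end{equation}
If some $\chi_i$ is nonprincipal, the right side has mean $1$, whereas the main term has $f(p)=3/2$. So the sum of $|f(n)|$ is already negligible. Proving this takes only Chebyshev's estimate and the trivial bound $L(s,\chi_i)\ll\log q$ for $s>1$. The same step handles the congruence conditions modulo $8$, and the fields that admit $D_4$-extensions in more than one way.

\subsection{Remarks on the literature}
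Fouvry, Luca, Pappalardi and Shparlinski \cite{FLPS} studied these extension problems with the fields $\Q(\sqrt a,\sqrt b)$ ordered by the sizes of $a$ and $b$. Rome \cite{Rome} counted, by discriminant, the biquadratic fields that fail the Hasse norm principle. These papers and \cite{GW} use the character sum method of Heath-Brown \cite{HB} and Friedlander--Iwaniec \cite{FI}, in which small moduli are treated by the Siegel--Walfisz theorem; see \cite{CKR} for a recent general version. Related sums occur in the counts of $D_4$- and $Q_8$-fields by Hansen--Zanoli \cite{HZ} and Hansen \cite{Hansen}.

From this method we keep the parameterization, the expansion in six variables, the division into large and small variables, and the bilinear estimate. The use of the product formula to match the two main terms is also known; see for example \cite[\S3]{Sofos}. Here we apply it to every term. To our knowledge, the use of \eqref{key} in place of the Siegel--Walfisz theorem is new.

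The proof in \cite{GW} is the only earlier one that we know. Unlike it, ours uses nothing about zeros of $L$-functions of nonprincipal characters. It also does without the sixfold dyadic decomposition, the second size threshold, the twisted Selberg--Delange formulae, the seven-term inclusion--exclusion for $D_4$, and the computer evaluation of sums over $((\mathbb Z/8\mathbb Z)^\times)^6$. Apart from textbook facts about quadratic fields, quadratic forms and elementary estimates, we quote only the two classical extension criteria and Selberg's formula for the sum of $(3/2)^{\omega(n)}$. No result proved in \cite{GW} is used.

\section{Parameterizing the fields}\label{sec:param}

By a \emph{pair} we mean an ordered pair $(d_1,d_2)$ of squarefree integers of either sign, and we put $d_3=d_1d_2/\gcd(d_1,d_2)^2$. The pair is \emph{degenerate} if one of $d_1,d_2,d_3$ equals $1$. The map $(d_1,d_2)\mapsto\Q(\sqrt{d_1},\sqrt{d_2})$ from nondegenerate pairs onto biquadratic fields is six-to-one. Each pair can be written uniquely as
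\begin{equation}\label{param}
d_1=e_1n_2n_3,\qquad d_2=e_2n_1n_3,\qquad e_1,e_2\in\{\pm1,\pm2\},
\end{equation}
where the $n_i$ are positive and $n:=n_1n_2n_3$ is odd and squarefree. In a degenerate pair two of the $n_i$ equal $1$, so only $O(x)$ degenerate pairs have $n\le x$.

The discriminant of a biquadratic field is the product of those of its three quadratic subfields. It therefore equals $(cn)^2$, where for any pair we set
\[
c:=\begin{cases}
1&\text{if all the $d_i$ are $1\bmod 4$,}\\
4&\text{if all the $d_i$ are odd and two are $3\bmod4$,}\\
8&\text{if two $d_i$ are even and the third is $1\bmod4$,}\\
16&\text{if two $d_i$ are even and the third is $3\bmod4$.}
\end{cases}
\]

The \emph{type} of a pair is $t=(e_1,e_2,r_1,r_2)$, where $r_1$ and $r_2$ are the residues of $n_2n_3$ and $n_1n_3$ modulo $8$. Let $W=\Q_2^\times/(\Q_2^\times)^2$, a group of order $8$ represented by $\{\pm1,\pm2\}\cdot\{1,5\}$. To give a type is the same as to give the signs of $d_1,d_2$ and their classes $w_1,w_2\in W$. The number $c$ depends only on $(w_1,w_2)$.

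\section{Local conditions for the two groups}\label{sec:local}

We use the following classical criteria. The first is due to Witt \cite{Witt}; for both, see \cite[\S6.1 and p.~35]{JLY}.

\begin{thm}\label{thm:criteria}
Let $(d_1,d_2)$ be a nondegenerate pair and $K=\Q(\sqrt{d_1},\sqrt{d_2})$.
\begin{enumerate}
\item[(a)] $K$ admits a $Q_8$-extension if and only if the diagonal quadratic forms $\langle d_1,d_2,d_1d_2\rangle$ and $\langle1,1,1\rangle$ are equivalent over $\Q$.
\item[(b)] $K$ admits a $D_4$-extension cyclic over $\Q(\sqrt{d_3})$ if and only if $d_2$ is a norm from $\Q(\sqrt{d_1})$.
\end{enumerate}
\end{thm}

The facts we need about Hilbert symbols and the Hasse--Minkowski theorem are in \cite[Chapters III and IV]{Serre}. Given $u\in\{\pm1\}$, a pair, and a place $v$ of $\Q$, put
\[
\lambda_v:=(ud_1,ud_2)_v\,(u,u)_v .
\]
The product formula gives $\prod_v\lambda_v=1$. We call the pair \emph{$u$-soluble} if $\lambda_v=1$ for every $v$.

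\begin{lem}\label{lem:local}
Let $(d_1,d_2)$ and $K$ be as in Theorem \ref{thm:criteria}.
\begin{enumerate}
\item[(a)] $K$ admits a $Q_8$-extension if and only if the pair is $(-1)$-soluble.
\item[(b)] $K$ admits a $D_4$-extension cyclic over $\Q(\sqrt{d_3})$ if and only if the pair is $1$-soluble.
\item[(c)] If $K$ admits a $D_4$-extension cyclic over $\Q(\sqrt{d_3})$ and another cyclic over $\Q(\sqrt{d_2})$, then every prime factor of $n_2n_3$ is $1\bmod4$.
\end{enumerate}
\end{lem}

\begin{proof}
The form $\langle d_1,d_2,d_1d_2\rangle$ has square discriminant, and its Hasse invariant at $v$ is
\[
(d_1,d_2)_v(d_1d_2,d_1d_2)_v=(d_1,d_2)_v(-1,d_1d_2)_v=(-d_1,-d_2)_v(-1,-1)_v.
\]
At $v=\infty$ this equals $1$ exactly when the form is positive definite. So (a) follows from the Hasse--Minkowski theorem. So does (b), since $d_2$ is a norm from $\Q(\sqrt{d_1})$ exactly when $\langle d_1,d_2,-1\rangle$ is isotropic. In (c), part (b) gives $(d_1,d_2)_p=(d_1,d_3)_p=1$ for all $p$. Multiplying, we get $(d_1,d_1)_p=1$, and for $p\mid n_2n_3$ this symbol is $(-1/p)$.
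\end{proof}

The symbol $\lambda_\infty$ depends only on the signs of $d_1,d_2$. For $u=-1$ it equals $1$ only for the signs $(+,+)$. For $u=1$ it equals $1$ for all signs except $(-,-)$. The symbol $\lambda_2$ depends only on $(w_1,w_2)$, and it enters the count through the following sum.

\begin{lem}\label{lem:mass}
Let $M_u$ be the sum of $1/c$ over all $(w_1,w_2)\in W^2$ with $\lambda_2=1$. Then $M_{-1}=25/4$ and $M_1=33/4$.
\end{lem}

\begin{proof}
Divide $W^2$ into the sixteen cosets of $\{1,5\}^2$, with representatives $(w_1,w_2)\in\{\pm1,\pm2\}^2$. The number $c$ is constant on each coset. Recall that $(5,w)_2=-1$ exactly when $w$ has odd valuation.

In twelve cosets some $w_i$ is $\pm2$. Multiplying the other coordinate by $5$ then changes the sign of $\lambda_2$, so two of the four elements have $\lambda_2=1$. Six of these cosets have $c=8$ and six have $c=16$. Together they contribute $12/8+12/16=9/4$.

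On each of the other four cosets $\lambda_2$ is constant. The coset of $(1,1)$ has $c=1$ and $\lambda_2=1$, and contributes $4$. The remaining three have $c=4$. Since $(-1,-1)_2=-1$, none of them has $\lambda_2=1$ if $u=-1$, and two do if $u=1$. Thus $M_{-1}=9/4+4$ and $M_1=9/4+4+2$.
\end{proof}

Finally let $p$ be odd. If $p\nmid n$ then $\lambda_p=1$. Otherwise the formula for the Hilbert symbol at $p$ gives
\begin{equation}\label{odd}
\lambda_p=\leg{\gamma_in_jn_k}{p}\quad\text{for }p\mid n_i,\qquad(\gamma_1,\gamma_2,\gamma_3):=(ue_1,ue_2,-e_1e_2).
\end{equation}
Whenever $i,j,k$ appear together, it is understood that $\{i,j,k\}=\{1,2,3\}$.

\section{A characteristic function for soluble pairs}\label{sec:char}

In this section and the next, fix $u$ and a type $t$ for which $\lambda_2=\lambda_\infty=1$. Let $\psi$ be the characteristic function of the positive integers whose prime factors are all $1\bmod4$. For $h=1$ or $h=\psi$, define
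\[
N_h(x):=\sum_{\substack{\text{$u$-soluble pairs}\\ \text{of type $t$ with $n\le x$}}}h(n_2n_3).
\]
In both cases $h$ is completely multiplicative with values in $\{0,1\}$.

For $b\mid n$ put $\lambda(b)=\prod_{p\mid b}\lambda_p$. Among pairs of type $t$, the $u$-soluble ones have characteristic function
\[
\prod_{p\mid n}\frac{1+\lambda_p}2=2^{-\omega(n)}\sum_{ab=n}\lambda(b).
\]
A factorization $n=ab$ amounts to three factorizations $n_i=a_ib_i$, with $a=a_1a_2a_3$ and $b=b_1b_2b_3$. Writing $\va=(a_1,a_2,a_3)$ and $\vb=(b_1,b_2,b_3)$, we obtain
\begin{equation}\label{sum}
N_h(x)=\sum_{\substack{\va,\vb:\ ab\le x\\ ab\text{ odd and squarefree}}}F(\va,\vb),\qquad F(\va,\vb):=2^{-\omega(n)}\,\ind_t\,h(n_2n_3)\,\lambda(b).
\end{equation}
Here the pair is recovered from $\va,\vb$ by \eqref{param}, and $\ind_t$ is the characteristic function of the congruences $n_2n_3\equiv r_1$, $n_1n_3\equiv r_2\pmod 8$.

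We record three identities. First, for pairs of type $t$ the product formula gives $\lambda(a)\lambda(b)=\lambda_2\lambda_\infty=1$. Hence
\begin{equation}\label{sym}
F(\va,\vb)=F(\vb,\va).
\end{equation}
Second, \eqref{odd} expresses $\lambda(b)$ in Jacobi symbols:
\begin{equation}\label{jac}
\lambda(b)=\varepsilon(\vb)\prod_{i=1}^3\leg{a_i}{b_jb_k},\qquad\text{where }\varepsilon(\vb):=\prod_{i=1}^3\leg{\gamma_ib_jb_k}{b_i}=\pm1 .
\end{equation}
Third, let $\xi_1,\xi_2$ run over the four characters modulo $8$, all of which are real, and put $\xi_3=\xi_1\xi_2$. Orthogonality gives
\begin{equation}\label{orth}
\ind_t=\frac1{16}\sum_{\xi_1,\xi_2}\xi_1(r_2)\xi_2(r_1)\prod_{i=1}^3\xi_i(a_ib_i).
\end{equation}

\section{Estimating the character sum}\label{sec:sum}

\begin{prop}\label{prop}
As $x\to\infty$,
\[
N_1(x)=\frac{P}{7\sqrt\pi}\,x(\log x)^{1/2}+O\bigl(x(\log\log x)^4\bigr)
\quad\text{and}\quad
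N_\psi(x)\ll x(\log\log x)^4.
\]
\end{prop}

The main term comes from a theorem of Selberg \cite[Theorem 7.18]{MV}, in the following special case. Suppose $\sum f(m)m^{-s}=\zeta(s)^{3/2}H(s)$, where the Dirichlet series $H$ converges absolutely for $\operatorname{Re}s>1/2$. Then
\[
\sum_{m\le x}f(m)=\frac{H(1)}{\Gamma(3/2)}\,x(\log x)^{1/2}+O\bigl(x(\log x)^{-1/2}\bigr).
\]
The series $\prod_{p>2}(1+\frac32p^{-s})$ has this form, with $H(1)=4P/7$. Therefore
\begin{equation}\label{selberg}
\sum_{a\le x}\mu^2(2a)\Bigl(\frac32\Bigr)^{\omega(a)}=\frac{8P}{7\sqrt\pi}\,x(\log x)^{1/2}+O(x).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop}]
Put $z=(\log x)^{72}$. Call a variable $a_i$ or $b_i$ \emph{large} if it exceeds $z$, and \emph{small} otherwise. Every term of \eqref{sum} lies in one of four ranges:
\begin{enumerate}
\item[(I)] $a_i$ and $b_j$ are large for some $i\ne j$;
\item[(II)] $a_i$ and $b_i$ are large for some $i$, and the other four variables are small;
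\item[(III)] $b_1,b_2,b_3$ are small;
\item[(IV)] $a_1,a_2,a_3$ are small.
\end{enumerate}
The ranges are disjoint, except that (III) and (IV) share at most $z^6$ terms. By \eqref{sym}, these two ranges have the same sum. So, denoting the sum over a range by $S$ with the corresponding subscript,
\begin{equation}\label{split}
N_h(x)=S_{\rm I}+S_{\rm II}+2S_{\rm III}+O(z^6).
\end{equation}

\emph{Range} (I). Fix which of the six variables are large, and choose large $a_i,b_j$ with $i\ne j$. Fix also the residues of $a_i,b_j$ modulo $8$. So far there are $O(1)$ possibilities. Now fix the values of the other four variables, and let $m$ be their product. Then $\ind_t$ is constant, so by \eqref{jac} the remaining sum has the form
\[
\sum_{a_ib_j\le x/m}\alpha(a_i)\beta(b_j)\leg{a_i}{b_j}.
\]
Here $\alpha,\beta$ take values in $[-1,1]$ and are supported on squarefree integers that exceed $z$ and are coprime to $2m$. The Jacobi symbol itself enforces $\gcd(a_i,b_j)=1$. By Lemma \ref{lem:bilinear} the sum is $\ll(x/m)(\log x)^{-4}$. Summing over the four variables gives $S_{\rm I}\ll x$.

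\emph{Range} (II). Fix $i$ and the four small variables, with product $m$. Each squarefree $\ell\le x/m$ has $2^{\omega(\ell)}$ factorizations $\ell=a_ib_i$, and each of these has $|F|\le2^{-\omega(\ell)}$. So these terms contribute at most $x/m$ in absolute value. Summing over the small variables gives $S_{\rm II}\ll x(\log z)^4$.

\emph{Range} (III). Insert \eqref{jac} and \eqref{orth}, and fix $\vb,\xi_1,\xi_2$. Define three real characters modulo $8b$ by
\[
\chi_i(m):=\xi_i(m)\leg{m}{b_jb_k}\qquad\text{for }\gcd(m,8b)=1.
\]
Their product is principal. As $b$ is odd and squarefree, $\chi_i$ is principal only if $b_jb_k=1$ and $\xi_i$ is principal. Thus all three are principal for just one choice, namely $b=1$ with $\xi_1,\xi_2$ principal. Call this the \emph{principal choice}.

The contribution of $(\vb,\xi_1,\xi_2)$ to $S_{\rm III}$ is
\begin{equation}\label{inner}
\frac{\theta}{16}\sum_{\va:\ a\le x/b}\mu^2(a)2^{-\omega(a)}h(a_2a_3)\chi_1(a_1)\chi_2(a_2)\chi_3(a_3)=\frac\theta{16}\sum_{a\le x/b}f(a).
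\end{equation}
Here $\theta$ collects the factors independent of $\va$; it satisfies $|\theta|\le1$, and $\theta=1$ for the principal choice. The function $f$ is multiplicative and supported on squarefree integers, with
\[
f(p)=\tfrac12\bigl(\chi_1(p)+h(p)\chi_2(p)+h(p)\chi_3(p)\bigr).
\]

We check \eqref{key} for every $i$ and $p$, and for both choices of $h$. If $\chi_i(p)=1$ it is trivial. If $\chi_i(p)=0$ then $p\mid8b$ and $f(p)=0$. If $\chi_i(p)=-1$ and $h(p)=0$, then $|f(p)|=1/2$. If $\chi_i(p)=-1$ and $h(p)=1$, then $\chi_j(p)=-\chi_k(p)$, so again $|f(p)|=1/2$.

For every choice but the principal one, Lemma \ref{lem:mean} now shows that \eqref{inner} is $\ll(x/b)(\log z)^{1/2}$, since $8b\le8z^3$. Summing over $b_1,b_2,b_3\le z$ and over $\xi_1,\xi_2$ gives $O(x(\log z)^{7/2})$.

For the principal choice we have $f(2)=0$ and $f(p)=\frac12+h(p)$ for odd $p$. If $h=1$, then \eqref{inner} is $1/16$ times the sum \eqref{selberg}. If $h=\psi$, then $f(p)=1+\frac12(-1/p)$ for odd $p$, and Lemma \ref{lem:mean} with $q=4$ shows that \eqref{inner} is $O(x)$. As $\log z\ll\log\log x$, both assertions follow from \eqref{split}.
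\end{proof}

\section{Asymptotic evaluation of $B^\sigma(X;G)$}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $E=\sqrt X(\log\log X)^4$. Fix $u$ and a choice of signs with $\lambda_\infty=1$. Apply Proposition \ref{prop} with $x=\sqrt X/c$ to each type that has these signs and $\lambda_2=1$, noting that $(\log x)^{1/2}=(\frac12\log X)^{1/2}+O(1)$. After discarding $O(\sqrt X)$ degenerate pairs, we find that there are
\begin{equation}\label{count}
\frac{M_u}{7}\cdot\frac{P}{\sqrt{2\pi}}\sqrt X(\log X)^{1/2}+O(E)
\end{equation}
nondegenerate $u$-soluble pairs with the given signs and with discriminant at most $X$.

For $G=Q_8$ take $u=-1$. Only the signs $(+,+)$ are possible, so $B^-(X;Q_8)=0$. By Lemma \ref{lem:local}(a), each field that admits a $Q_8$-extension is counted six times in \eqref{count}. Lemma \ref{lem:mass} gives $c^+(Q_8)=M_{-1}/42=25/168$.

For $G=D_4$ take $u=1$. Let $\nu(K)\le3$ be the number of quadratic subfields of $K$ over which some $D_4$-extension containing $K$ is cyclic. Then $K$ admits a $D_4$-extension if and only if $\nu(K)\ge1$. By Lemma \ref{lem:local}(b), exactly $2\nu(K)$ of the pairs generating $K$ are $1$-soluble.

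If $\nu(K)\ge2$, then Lemma \ref{lem:local}(c) shows that $K$ comes from a $1$-soluble pair with $\psi(n_2n_3)=1$. The bound for $N_\psi(\sqrt X)$, summed over the types, shows that $O(E)$ such fields have discriminant at most $X$. Up to $O(E)$, the number of fields is therefore half the number of $1$-soluble pairs. Real fields come from the signs $(+,+)$, and complex fields from $(+,-)$ and $(-,+)$. Hence $c^+(D_4)=M_1/14=33/56$ and $c^-(D_4)=2M_1/14=33/28$.

Every estimate used, including those of the next section, is effective.
\end{proof}

\section{Two lemmas on character sums}\label{sec:lemmas}

The first lemma combines a standard bound for nonnegative multiplicative functions (see \cite[Theorem 01]{HT}) with the trivial bound for $L(s,\chi)$. We include the whole argument.

\begin{lem}\label{lem:mean}
Let $\chi$ be a real nonprincipal character modulo $q$. Let $f$ be multiplicative and supported on squarefree integers, with $|f(p)|\le1+\frac12\chi(p)$ for all $p$. Then for $y\ge2$ we have, with an absolute implied constant,
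\[
\sum_{n\le y}|f(n)|\ll y(\log q)^{1/2}.
\]
\end{lem}

\begin{proof}
For squarefree $n\le y$ we have $\log y\le y/n+\sum_{p\mid n}\log p$. Since $|f(p)|\le3/2$, Chebyshev's estimate gives
\[
\log y\sum_{n\le y}|f(n)|\le y\sum_{n\le y}\frac{|f(n)|}n+\frac32\sum_{m\le y}|f(m)|\sum_{p\le y/m}\log p\ll y\sum_{n\le y}\frac{|f(n)|}n .
\]
Put $s=1+1/\log y$. Then $n^{s-1}\le e$ for $n\le y$, so
\[
\sum_{n\le y}\frac{|f(n)|}n\ll\prod_p\Bigl(1+\frac{|f(p)|}{p^s}\Bigr)\le\exp\Bigl(\sum_p\frac{1+\frac12\chi(p)}{p^s}\Bigr)\ll\zeta(s)L(s,\chi)^{1/2}.
\]
We have $\zeta(s)\ll\log y$. In the series for $L(s,\chi)$, the terms $n\le q$ contribute $O(\log q)$. The others contribute $O(1)$ by partial summation, because the sum of $\chi$ over any interval is at most $q$ in absolute value. The lemma follows.
\end{proof}

The second lemma is a weak form of the known bilinear estimates for the Jacobi symbol \cite{HB,FI,Wilson}. We prove it by the usual application of H\"older's inequality, as in \cite{FI}, and a covering by thin rectangles, as in \cite{Wilson}.

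\begin{lem}\label{lem:bilinear}
Let $x\ge3$, $\LL=\log x$, $z=\LL^{72}$ and $1\le T\le x$. Let $\alpha,\beta$ take values in $[-1,1]$ and be supported on odd squarefree integers greater than $z$. Then, with an absolute implied constant,
\[
\sum_{mn\le T}\alpha(n)\beta(m)\leg nm\ll T\LL^{-4}.
\]
\end{lem}

\begin{proof}
We first show that for all such $\alpha,\beta$ and all $0<M,N\le2x$,
\begin{equation}\label{box}
R:=\sum_{m\le M}\sum_{n\le N}\alpha(n)\beta(m)\leg nm\ll MN\LL^{-10}.
\end{equation}
After fixing $m$ and $n$ modulo $4$, we may exchange their roles by quadratic reciprocity. So we may assume $M\le N$. We may also assume $M>z$, since otherwise $R=0$. Let $m,m'$ run over odd squarefree integers up to $M$. H\"older's inequality gives
\[
|R|^3\le M^2\sum_m\Bigl|\sum_{n\le N}\alpha(n)\leg nm\Bigr|^3=M^2\sum_{\ell\le N^3}A(\ell)\sum_m\epsilon_m\leg\ell m,
\]
where $\epsilon_m=\pm1$ and $|A(\ell)|\le\tau_3(\ell)$, the number of ordered factorizations of $\ell$ into three factors. Cauchy's inequality and the elementary bound $\sum_{\ell\le Y}\tau_3(\ell)^2\ll Y(\log 2Y)^8$ then give
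\[
R^6\ll M^4N^3\LL^8\sum_{m,m'}\Bigl|\sum_{\ell\le N^3}\leg\ell{mm'}\Bigr|.
\]
If $m\ne m'$, the symbol is a nonprincipal character modulo $mm'$, so the inner sum is at most $M^2$ in absolute value. The sum over $m,m'$ is therefore at most $MN^3+M^4\le2MN^3$. Hence $R^6\ll(MN)^6\LL^8/M\le(MN)^6\LL^{-64}$, which proves \eqref{box}.

Now put $\rho=1+\LL^{-5}$, and cover $1<m\le T$ by $O(\LL^6)$ disjoint intervals $(M/\rho,M]$ with $M\le2T$. On each interval, replace the condition $n\le T/m$ by $n\le T/M$. By \eqref{box}, with $\beta$ restricted to the interval, the resulting sums total $O(\LL^6\cdot T\LL^{-10})$. Each nonzero term that was dropped has $m\le T/z$ and $T/(\rho m)<n\le T/m$. The number of such terms is at most
\[
\sum_{m\le T/z}\Bigl(\frac{T\LL^{-5}}m+1\Bigr)\ll T\LL^{-4}.\qedhere
\]
\end{proof}

\end{document}
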